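\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,mdframed,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cE}{\mathcal{E}}

\title{Greedy generation of elimination trees: \\ A short proof via edge contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardinal, Merino, and M\"utze proved that the elimination forests of a chordal graph in perfect elimination order can be listed by a greedy rule: always rotate the largest vertex that produces a new forest.
Their proof encodes the forests as permutations and transfers the result from the theory of zigzag languages.
We give a self-contained proof of little more than a page that uses no encoding.
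It rests on two facts: rotating an edge does not change the forest obtained by contracting that edge, and a simplicial vertex has at most one child.
The same argument determines all initial forests from which the greedy rule succeeds.
\end{abstract}

\maketitle

\section{Introduction}

A basic task at the interface of combinatorics and algorithms is to list all members of a family of objects without repetition.
Such a listing is a \emph{Gray code} if each object arises from its predecessor by a small change; see the survey~\cite{Mut}.
Williams~\cite{Wil} observed that several classical Gray codes are produced by a greedy algorithm, which ranks the possible changes and always applies the highest-ranked one that leads to a new object.
This paper is about the correctness of one such algorithm, due to Cardinal, Merino, and M\"utze~\cite{CMM}.

\subsection{Elimination trees}

Let $G$ be a graph on the vertex set $[n]:=\{1,\ldots,n\}$.
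An \emph{elimination forest} for~$G$ is built recursively.
In each connected component~$C$ of~$G$ we select a root~$x$, we take an elimination forest for~$C-x$, and we make its roots the children of~$x$.
Children are not ordered, and the only elimination forest for the empty graph is the empty forest.
The trees of the forest are called \emph{elimination trees}, and $\cE(G)$ denotes the set of elimination forests for~$G$.
A \emph{leaf} is a vertex without children, so an isolated vertex is both a root and a leaf.

For complete graphs, paths, stars, and perfect matchings, the elimination forests represent permutations, binary trees, partial permutations, and bitstrings, respectively~\cite{CMM}.

\subsection{Rotations and graph associahedra}
\label{sec:rot}

Let $F\in\cE(G)$, and let $e=\{x,y\}$ be an edge of~$F$, where $x$ is the parent of~$y$.
The vertices of the subtree at~$x$ induce a connected subgraph~$H$ of~$G$.
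The \emph{rotation of~$e$} puts $y$ in the place of~$x$, makes $x$ a child of~$y$, and reattaches to~$x$ those subtrees of~$y$ that lie in the same component of~$H-y$ as~$x$.
All other vertices keep their parents.
We denote the result by~$F^e$.
It is again an elimination forest for~$G$, namely the one obtained by removing $y$ from~$H$ before~$x$, and keeping the elimination trees of the components of~$H-\{x,y\}$.

We attribute each rotation to the larger end vertex of its edge.
Thus, for $i<j$, the rotation of~$\{i,j\}$ is a \emph{rotation of~$j$}.
It is an \emph{up-rotation} if $i$ is the parent of~$j$, and a \emph{down-rotation} otherwise.

Elimination forests and rotations are the vertices and edges of a polytope, the \emph{graph associahedron} of~$G$~\cite{CD,Pos}.
A rotation Gray code for~$\cE(G)$ is therefore a Hamilton path on this polytope.
Manneville and Pilaud~\cite{MP} proved that there is even a Hamilton cycle whenever $G$ has at least two edges.
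The following algorithm from~\cite{CMM} tries to find a Hamilton path greedily.

\begin{mdframed}
\textbf{Algorithm~R} \textit{(Greedy rotations)}.
The input is a graph $G=([n],E)$ and a forest $F_0\in\cE(G)$.
\begin{enumerate}[label={\bfseries R\arabic*.}, leftmargin=9mm, noitemsep, topsep=3pt]
\item Visit~$F_0$.
\item Let $F$ be the forest visited last, and call an edge~$e$ of~$F$ \emph{open} if $F^e$ has not been visited.
Among the open edges, consider those whose larger end vertex is maximum.
If there is exactly one such edge~$e$, then visit~$F^e$ and repeat~R2.
Otherwise stop.
\end{enumerate}
\end{mdframed}

No forest is ever visited twice, but the algorithm may stop too early, either because no edge is open or because the choice of~$e$ is ambiguous.

\subsection{Our results}

We say that $G=([n],E)$ is in \emph{perfect elimination order} if the smaller neighbors of each vertex form a clique.
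The graphs that admit such a labeling are exactly the \emph{chordal} graphs, those without induced cycles of length four or more~\cite{FG}.
A \emph{peak} of an elimination forest is a vertex that has both a smaller parent and a smaller child.

\begin{theorem}
\label{thm:main}
Let $G=([n],E)$ be a chordal graph in perfect elimination order, and let $F_0\in\cE(G)$.
Algorithm~R visits every forest in~$\cE(G)$ exactly once if and only if $F_0$ has no peak.
In particular, it does so if $F_0$ is obtained by removing the vertices of~$G$ in increasing order.
\end{theorem}

The last sentence is the main result of Cardinal, Merino, and M\"utze~\cite[Theorem~1]{CMM}, and our contribution is a simpler proof of it.
Their further results, on efficient implementation, cyclic listings, and non-chordal graphs, are not treated here.
The extension to other initial forests is modeled on a remark of Hartung, Hoang, M\"utze, and Williams~\cite{HHMW}, whose greedy algorithm for permutations may be started at any permutation without peaks.

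The idea of the proof is as follows; see Figure~\ref{fig:path}.
The vertex~$n$ has at most one child, so deleting it from a forest is the same as contracting an edge at~$n$.
A rotation is invisible once its edge is contracted.
Hence we may rotate $n$ up to a root before deleting it, and deleting a root yields an elimination forest for~$G-n$ by definition.
This one observation shows that the rotations of~$n$ split~$\cE(G)$ into paths, one for each forest in~$\cE(G-n)$.
Algorithm~R runs through each path, and at its far end faces the same choice as Algorithm~R on~$G-n$.

\subsection{Earlier proofs and related work}

The proof in~\cite{CMM} first establishes deletion and insertion operations on elimination forests.
It uses them to encode~$\cE(G)$ as a zigzag language of permutations, which can be listed greedily by so-called jumps~\cite{HHMW,HM}.
As a rotation need not correspond to a jump, three more steps are required to return to Algorithm~R: the greedy jumps are `clean'~\cite{MM}, clean minimal jumps correspond to clean rotations, and the greedy rotations are clean.
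In total, the argument uses ten lemmas of that paper and two imported results.
Cardinal, Hoang, Merino, Mi\v{c}ka, and M\"utze~\cite{CHMMM} recover the same Gray code from one for acyclic orientations of hypergraphs, again through zigzag languages.
Their Section~1.4 also outlines how the listing is built recursively by inserting~$n$ along a path in each forest, without discussing the greedy rule.
The proof below needs no permutations, jumps, cleanness, or insertion operation, and it imports no results.

Several of its ingredients are known.
Sweeping the largest element back and forth goes back to the Steinhaus-Johnson-Trotter algorithm~\cite{Joh,Tro}, and it underlies all the proofs just mentioned.
This principle has been formulated without permutations for supersolvable hyperplane arrangements by Brenner, Cardinal, McConville, Merino, and M\"utze~\cite{BCMMM}, and for `cylindrical projections' of graphs by Backman, Hoang, and Poliakova~\cite{BHP}.
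Our comparison of the greedy runs for $n$ and~$n-1$ follows the pattern of~\cite{HHMW}, and such a comparison also appears as an auxiliary step in~\cite[Section~8]{CMM}.
The deletion map and the bound on the number of children of~$n$ are those of~\cite{CMM}.
The compatibility of deletion with rotations is known from work on diameters~\cite{CLP,CPV}, and the effect of adding a simplicial vertex on the rotation graph is also studied in~\cite{GPT}.
Finally, the description of rotations by contractions comes from the theory of spines~\cite{Pil,MP}.
What we add is the observation that this description yields, in a few lines, everything that the induction needs to know about deletion.

\subsection{Outline of this paper}

Section~\ref{sec:contract} characterizes rotations by contractions, for arbitrary graphs.
Section~\ref{sec:chordal} applies this to a simplicial vertex and proves Theorem~\ref{thm:main}.
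Section~\ref{sec:open} contains two remarks and a question.

\section{Rotations and contractions}
\label{sec:contract}

For an edge~$e$ of a rooted forest~$F$, the \emph{contraction}~$F/e$ is the rooted forest obtained by merging the two ends of~$e$ into a single vertex, which we label by the set~$e$.
All other vertices keep their labels.

\begin{lemma}
\label{lem:contract}
Let $G$ be any graph, and let $e$ be an edge of $F\in\cE(G)$.
Then $F^e$ is the only forest $F'\in\cE(G)$ that contains~$e$ with parent and child exchanged and satisfies $F'/e=F/e$.
In particular, $(F^e)^e=F$.
\end{lemma}

\begin{proof}
A rotation only exchanges the ends of~$e$ and moves subtrees from one end to the other, so $F^e$ has both properties.
Let $F'$ be any elimination forest with both properties, and let $x$, $y$, and~$H$ be as in Section~\ref{sec:rot}.
The contraction determines~$F'$, except for whether each subtree below the merged vertex is attached to~$x$ or to~$y$.
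The subtree of~$F'$ at~$y$ has the same vertices as~$H$.
As $F'$ is an elimination forest, the subtree at the child~$x$ of~$y$ has the same vertices as the component of~$H-y$ containing~$x$.
This determines all attachments.
The last claim follows by applying the first one to~$F^e$.
\end{proof}

\section{Elimination forests for chordal graphs}
\label{sec:chordal}

\subsection{Deleting a simplicial vertex}

Let $G=([n],E)$ be a graph in which $n$ is \emph{simplicial}, i.e., its neighbors form a clique.
Then
\begin{equation}
\label{eq:child}
\text{$n$ has at most one child in every $F\in\cE(G)$.}
\end{equation}
Indeed, the subtree at~$n$ induces a connected subgraph~$H$ of~$G$.
A path in~$H$ that passes through~$n$ can skip this vertex, so $H-n$ has at most one component.

Let $p(F)$ be the rooted forest obtained from~$F$ by deleting~$n$ and, if $n$ has both a parent and a child, attaching the child to the parent.
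We call $F$ \emph{extreme} if $n$ is a root or a leaf of~$F$.
In this case $p(F)$ is simply~$F-n$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,
  vtx/.style={circle,draw,inner sep=0pt,minimum size=13pt},
  big/.style={vtx,fill=black!20}]
\node[vtx] (a1) at (0,2) {1}; \node[vtx] (a2) at (0,1) {2}; \node[big] (a3) at (0,0) {3};
\draw[thick] (a1)--(a2)--(a3);
\node[vtx] (b1) at (3,2) {1}; \node[big] (b3) at (3,1) {3}; \node[vtx] (b2) at (3,0) {2};
\draw[thick] (b1)--(b3)--(b2);
\node[big] (c3) at (6,2) {3}; \node[vtx] (c1) at (6,1) {1}; \node[vtx] (c2) at (6,0) {2};
\draw[thick] (c3)--(c1)--(c2);
\node[big] (d3) at (10,2) {3}; \node[vtx] (d2) at (10,1) {2}; \node[vtx] (d1) at (10,0) {1};
\draw[thick] (d3)--(d2)--(d1);
\node[vtx] (e2) at (13.6,2) {2}; \node[vtx] (e1) at (13,1) {1}; \node[big] (e3) at (14.2,1) {3};
\draw[thick] (e1)--(e2)--(e3);
\draw[->] (0.9,1)--node[above]{\small $\{2,3\}$}(2.1,1);
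\draw[->] (3.9,1)--node[above]{\small $\{1,3\}$}(5.1,1);
\draw[->] (7.2,1)--node[above]{\small $\{1,2\}$}(8.8,1);
\draw[->] (10.9,1)--node[above]{\small $\{2,3\}$}(12.1,1);
\draw[dashed,rounded corners] (-0.7,-0.6) rectangle (6.7,2.6);
\draw[dashed,rounded corners] (9.3,-0.6) rectangle (14.9,2.6);
\end{tikzpicture}
\caption{Algorithm~R on the path with edges $\{1,2\}$ and~$\{2,3\}$.
Each arrow shows the rotated edge.
The boxes are the two fibers of~$p$, and the step between them joins two extreme forests.}
\label{fig:path}
\end{figure}

\begin{lemma}
\label{lem:fiber}
The map $p$ sends $\cE(G)$ onto~$\cE(G-n)$.
In the graph on~$\cE(G)$ whose edges are the rotations of~$n$, the connected components are the fibers $p^{-1}(P)$, $P\in\cE(G-n)$.
Each of them is a path, possibly consisting of a single forest, and its ends are exactly its extreme forests.
\end{lemma}

\begin{proof}
A forest admits exactly one up-rotation of~$n$, unless $n$ is a root.
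By~\eqref{eq:child}, it admits exactly one down-rotation of~$n$, unless $n$ is a leaf.
These two operations change the depth of~$n$ by $-1$ and~$+1$, and they undo each other by Lemma~\ref{lem:contract}.
So each component is a path from a forest in which $n$ is a leaf to one in which $n$ is a root, with no extreme forest in between.

If $e=\{i,n\}$ is an edge of~$F$, then by~\eqref{eq:child}, $p(F)$ is the contraction~$F/e$ with the merged vertex relabeled~$i$.
This holds whether $i$ is the parent or the child of~$n$, so it holds for~$F^e$ as well.
From $F^e/e=F/e$ we get $p(F^e)=p(F)$, so $p$ is constant on each path.

Each path contains exactly one forest in which $n$ is a root.
By the definition of elimination forests, deleting the root~$n$ is a bijection from these forests to~$\cE(G-n)$.
Hence $p$ induces a bijection from the set of paths to~$\cE(G-n)$.
\end{proof}

At the ends of these paths, the remaining rotations behave as if $n$ were absent.

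\begin{lemma}
\label{lem:commute}
If $F\in\cE(G)$ is extreme and $e$ is an edge of~$F-n$, then $F^e$ is extreme and $p(F^e)=p(F)^e$.
\end{lemma}

\begin{proof}
Contracting~$e$ affects neither whether $n$ has a parent nor whether it has a child.
As $F^e/e=F/e$, the forest~$F^e$ is therefore extreme.
By Lemma~\ref{lem:fiber}, both $p(F)=F-n$ and $p(F^e)=F^e-n$ belong to~$\cE(G-n)$.
They contain~$e$ with parent and child exchanged, and
\[
(F^e-n)/e=(F^e/e)-n=(F/e)-n=(F-n)/e.
\]
The claim follows from Lemma~\ref{lem:contract} applied to~$G-n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on~$n$, the case $n=0$ being trivial.
For $n\geq 1$, the vertex~$n$ is simplicial and $G-n$ is in perfect elimination order.

If $F_0$ is not extreme, then $n$ is a peak.
Both edges at~$n$ are open, so the algorithm stops at once and misses some forest, as the theorem asserts.

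Now let $F_0$ be extreme, and let $P_0,\ldots,P_t$ be the forests that Algorithm~R visits on~$G-n$ when started at $P_0:=F_0-n$.
We claim that on~$G$ the algorithm traverses the paths
\begin{equation}
\label{eq:run}
p^{-1}(P_0),\ p^{-1}(P_1),\ \ldots,\ p^{-1}(P_t)
\end{equation}
in this order, each from one end to the other, and then stops.

Suppose that it has traversed the paths before~$p^{-1}(P_k)$ and has just arrived at an end of~$p^{-1}(P_k)$.
For $k=0$ this is the initial situation.
Rotations of~$n$ take precedence over all others, and by Lemma~\ref{lem:fiber} exactly one edge at~$n$ is open until the other end~$F$ of the path is reached.
So the algorithm walks to~$F$, in zero steps if the path is a single forest.
At this moment a forest has been visited if and only if its image under~$p$ is one of $P_0,\ldots,P_k$.
In particular, no edge at~$n$ is open.
The other edges of~$F$ are exactly the edges of $F-n=P_k$.
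For each such edge~$e$, Lemma~\ref{lem:commute} gives $p(F^e)=P_k^e$, and hence
\[
\text{$F^e$ has not been visited}\quad\Longleftrightarrow\quad P_k^e\notin\{P_0,\ldots,P_k\}.
\]
Thus the run on~$G$ at~$F$ and the run on~$G-n$ at~$P_k$ have the same set of open edges, and step~R2 makes the same decision in both.
If $k=t$, both stop.
Otherwise both rotate the same edge~$e$.
By Lemma~\ref{lem:commute}, $F^e$ is then an extreme forest in~$p^{-1}(P_{k+1})$, so it is an end of this path.
This proves the claim.

By Lemma~\ref{lem:fiber}, the paths~\eqref{eq:run} cover~$\cE(G)$ if and only if $P_0,\ldots,P_t$ cover~$\cE(G-n)$.
By induction, this happens if and only if $P_0$ has no peak.
The forests $F_0$ and $P_0=F_0-n$ have the same peaks, because $n$ is not a peak of~$F_0$ and is not a smaller parent or child of any vertex.
This completes the induction.

Finally, if the vertices are removed in increasing order, then no vertex has a smaller child, so there is no peak.
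\end{proof}

\section{Remarks and open problems}
\label{sec:open}

\begin{itemize}[leftmargin=5mm, itemsep=2pt]
\item
In the runs above, the vertex~$j$ being rotated never has two smaller children, so its down-rotation refers to a single edge, as required in~\cite{CMM}.
For $j=n$ this is~\eqref{eq:child}.
For $j<n$ it follows by induction, since $j$ has the same smaller children in~$F$ and in~$F-n$.

\item
If $G$ is in perfect elimination order and has $c$ components, then Algorithm~R succeeds from exactly $2^{n-c}$ initial forests.
Indeed, the peak-free forests for~$G$ are the ends of the paths~$p^{-1}(P)$ with $P$ peak-free.
If $n$ is isolated, then each path is a single forest and $G-n$ has $c-1$ components.
Otherwise each path has two ends and $G-n$ has $c$ components.

\item
Even if $n$ is not simplicial, every forest admits at most one up-rotation of~$n$.
The rotations of~$n$ therefore split~$\cE(G)$ into trees, one for each forest in~$\cE(G-n)$, but these trees may branch.
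Can this decomposition be used to compute Hamilton paths efficiently for non-chordal graphs, a problem posed in~\cite{CMM}?
A different rule is needed, as Algorithm~R fails on all such graphs~\cite[Section~8]{CMM}.
\end{itemize}

\end{document}
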